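\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.4cm,bottom=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{rmk}{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Jordan factors of Matsuo algebras and quaternionic line systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorshkov, Mamontov, and Staroletov determined the finite connected $3$-transposition groups whose Matsuo algebras in characteristic $0$ have a nonzero Jordan factor. We give a short proof of their theorem, using neither the classification of $3$-transposition groups nor a computer. The $3$-transpositions are realized as reflections in quaternionic lines at angles $60^\circ$ and $90^\circ$, and the possible sets of lines are then found directly.
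\end{abstract}

\section{Introduction}

Matsuo algebras originate in the theory of vertex operator algebras~\cite{Matsuo}. Along with Jordan algebras generated by primitive idempotents, they are the main examples of the axial algebras of Jordan type of Hall, Rehren, and Shpectorov~\cite{hrs}. An account of the subject and its open questions is given in~\cite{GSh}.

A {\it $3$-transposition group} $(G,D)$ consists of a group $G$ and a normal generating set $D$ of involutions with $|cd|\leq3$ for all $c,d\in D$. It is {\it connected} when $D$ is a single conjugacy class. Take a field $\F$ of characteristic $0$ and $\eta\in\F\setminus\{0,1\}$. The {\it Matsuo algebra} $M=M_\eta(G,D)$ is the vector space with basis $D$, equipped with the following product and symmetric bilinear form:
$$
c\cdot d=\begin{cases} c&\text{if }c=d,\\ 0&\text{if }|cd|=2,\\ \frac{\eta}{2}(c+d-c^d)&\text{if }|cd|=3,\end{cases}
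\qquad\qquad
(c,d)=\begin{cases} 1&\text{if }c=d,\\ 0&\text{if }|cd|=2,\\ \frac{\eta}{2}&\text{if }|cd|=3.\end{cases}
$$
The form satisfies $(x\cdot y,z)=(x,y\cdot z)$, so its radical $M^\perp$ is an ideal~\cite{hrs}.

De Medts and Rehren~\cite{DR} found when $M$ itself is a Jordan algebra. The same question for $M/M^\perp$ was settled by Gorshkov, Mamontov, and Staroletov~\cite{GMS}, and our purpose is to reprove their result.

\begin{theorem}\label{t:main}
Consider a finite connected $3$-transposition group $(G,D)$ and its Matsuo algebra $M=M_\eta(G,D)$ over a field $\F$ of characteristic $0$, where $\eta\neq0,1$. The algebra $J=M/M^\perp$ is Jordan exactly in the following cases.
\begin{enumerate}
\item[$(i)$] $|G|=2$. Here $J=M$ has dimension $1$.
\item[$(ii)$] $\eta=2$ and $|cd|=3$ for all distinct $c,d\in D$. Here $\dim J=1$.
\item[$(iii)$] $\eta=\frac12$ and the central type of $G$ is that of $\Sym(m)$ $(m\geq2)$, $2^{\bullet1}:\Sym(m)$ $(m\geq4)$, $3^{\bullet1}:\Sym(m)$ $(m\geq4)$, $3^2:2$, $\Ort_8^+(2)$, $\Ort_6^-(2)$, $\Sp_6(2)$, ${}^+\Omega_6^-(3)$, $\SU_4(2)$, $\SU_5(2)$, or $4^{\bullet1}\SU_3(2)'$. Here $\dim J$ equals $1$, $m^2$, or $\frac{m(m-1)}{2}$ for some $m\geq3$.
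\end{enumerate}
All these cases and all these dimensions occur.
\end{theorem}

The proof in~\cite{GMS}, the only one known to us, goes through the Cuypers--Hall classification of $3$-transposition groups~\cite{CH}. It uses the spectra of their diagrams~\cite{HS} and the theorem of De Medts and Rehren to shorten the list, and then tests the Jordan identity for the remaining groups in GAP. We need none of these ingredients. Apart from basic facts on finite classical groups, we quote three textbook results: the list of simple complex Jordan algebras, the conjugacy of maximal compact subgroups, and the list of simply-laced root systems with their Weyl groups.

The argument has two steps. First, for $\eta=\frac12$ the algebra $J$ is Jordan if and only if $D$ can be realized by reflections in a star-closed system of quaternionic lines (Proposition~\ref{p:reduction}). The easy half of this criterion extends the use of projections onto roots in~\cite[Section~3]{DR}. Second, such a system either is real or contains the lines of a monomial group $G(3,3,m)$. If $m$ is as large as possible, this group has at most one further orbit on the system, and only four such extensions exist (Proposition~\ref{p:list}).

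The list of systems is not new. Star-closed systems were introduced and, in the real case, classified by Cameron, Goethals, Seidel, and Shult~\cite{CGSS}. The complex case is contained in the work of Shephard and Todd~\cite{ST}. It is treated by extending line systems, including that of $G(3,3,m)$, in~\cite{KT} and~\cite[Chapter~7]{LT}, and we borrow this idea. The quaternionic case follows from Cohen's classification of quaternionic reflection groups~\cite{Cohen}, as Griffeth and Guevara point out in~\cite[Section~3]{GG}. We do not use the complex or quaternionic classifications: the one-orbit argument proves what we need in both cases at once.

Sections~\ref{sec:groups} and~\ref{sec:algebras} collect notation and facts on groups and algebras. In Section~\ref{sec:lines} we construct a line system for each group in Theorem~\ref{t:main}$(iii)$. The two steps above are carried out in Section~\ref{sec:proof}.

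\section{Preliminaries: 3-transposition groups}\label{sec:groups}

The {\it diagram} of $(G,D)$ is the graph on $D$ in which $c$ and $d$ are adjacent when $|cd|=3$. It is connected exactly when $(G,D)$ is, and then it is regular. We write $k$ for its valency. The {\it central type} of $(G,D)$ is the isomorphism type of $G/Z(G)$ together with the image of $D$. The next lemma is standard; its second part is a case of Dietzmann's lemma.

\begin{lem}\label{l:groups}
\begin{enumerate}
\item[$(i)$] For a connected $3$-transposition group, the central type and the set $D$ with the operation $(c,d)\mapsto c^d$ determine each other.
\item[$(ii)$] A group generated by a finite normal set of involutions is finite.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ The group $G/Z(G)$ is the permutation group on $D$ generated by the maps $c\mapsto c^d$. Distinct $d,e\in D$ give distinct maps: if $c$ is a neighbour of $d$ and $c^d=c^e$, then $c$ is a neighbour of $e$ and $d^c=c^d=c^e=e^c$.

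$(ii)$ If $s$ is a generator and $w$ is a word in the generators, then $sws$ equals a word of the same length as $w$. Hence no letter is repeated in a shortest word.
\end{proof}

The names in Theorem~\ref{t:main} are those of~\cite{GMS,HS}. For $p\in\{2,3\}$, the group $p^{\bullet1}:\Sym(m)$ is generated by the conjugates of a transposition in the wreath product $C_p\operatorname{wr}\Sym(m)$. For $3^2:2$ one can identify $D$ with $\F_3^2$ so that $c^d=-c-d$. In the classical groups of characteristic $2$ the class $D$ consists of the transvections.

A nondegenerate orthogonal space of dimension $6$ over $\F_3$ has $117$ or $126$ points of a given nonzero norm, according as its Witt type is $+$ or $-$. The reflections in the $126$ points of norm $1$ of the latter space generate ${}^+\Omega_6^-(3)$.

Finally, $4^{\bullet1}\SU_3(2)'$ is generated by the $36$ transvections of $\SU_5(2)$ that commute with a fixed transvection and differ from it. If $P$ is the centre of the fixed transvection, then the action on $P^\perp/P$ has a $2$-group as its kernel and maps these $36$ elements four-to-one onto the transvections of $\SU_3(2)'$, which explains the name.

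\section{Preliminaries: Jordan and Matsuo algebras}\label{sec:algebras}

A {\it Jordan algebra} is a commutative algebra satisfying $(x^2\cdot y)\cdot x=x^2\cdot(y\cdot x)$. In such an algebra, multiplication by an idempotent has no eigenvalues other than $0$, $\frac12$, and $1$. A nonzero idempotent is {\it primitive} if it spans its own $1$-eigenspace. For $K\in\{\R,\CC,\HH\}$, let $H_n(K)$ be the real Jordan algebra of Hermitian $n\times n$ matrices over $K$, with product $\frac12(xy+yx)$.

\begin{theorem}[{\cite{Albert}; see also \cite[Chapters~V and VIII]{FK}}]\label{t:albert}
Let $J$ be a finite-dimensional simple unital Jordan algebra over $\CC$. There are a positive integer $n$ and a linear form $\tr$ on $J$ such that $\tr(1)=n$, every primitive idempotent has trace $1$, and one of the following holds.
\begin{enumerate}
\item[$(a)$] $J\simeq H_n(K)\otimes_\R\CC$ with the matrix trace, where $K=\R$, or $n\geq3$ and $K\in\{\CC,\HH\}$.
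\item[$(b)$] $n=2$ and $J$ is a spin factor of dimension at least $4$.
\item[$(c)$] $n=3$ and $J$ is the Albert algebra, of dimension $27$.
\end{enumerate}
\end{theorem}

Now let $\eta=\frac12$. The values of the form show that the elements of $D$ remain distinct and nonzero in $J=M/M^\perp$, and we keep the same letters for their images. We include a proof of the following well-known facts.

\begin{lem}\label{l:matsuo}
Let $(G,D)$ be finite and connected, and let $\eta=\frac12$.
\begin{enumerate}
\item[$(i)$] $J$ is unital and $\sum_{d\in D}d=(1+\frac k4)\,1$.
\item[$(ii)$] $2d\cdot(d\cdot x)-d\cdot x=(d,x)d$ for all $d\in D$ and $x\in J$. In particular, $d$ is primitive.
\item[$(iii)$] $J$ is simple.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by $c\in D$ permutes the neighbours of $c$, and $c^d=d^c$ for each neighbour $d$. Hence $c\cdot\sum_d d=(1+\frac k4)c$, which is $(i)$.

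In $(ii)$ we may take $x=c\in D$, and only the case $|cd|=3$ needs comment. There $d\cdot c=\frac14d+\frac14(c-c^d)$ and $d\cdot(c-c^d)=\frac12(c-c^d)$, so the left side is $\frac14d$.

The form is nondegenerate on $J$. By $(ii)$, a nonzero ideal therefore contains an element of $D$, and with each such element it contains its neighbours. Connectedness gives $(iii)$.
\end{proof}

\section{Preliminaries: line systems}\label{sec:lines}

Write the quaternions as $\HH=\CC\oplus\CC\xi$, where $\xi^2=-2$, $\bar\xi=-\xi$, and $\xi z=\bar z\xi$ for $z\in\CC$. Let $\mu=\{1,\omega,\bar\omega\}$ be the group of complex cube roots of unity. We work in a finite-dimensional right $\HH$-space with a positive definite Hermitian form $\ip{\cdot}{\cdot}$, linear in the second argument. The line spanned by $u$ is denoted by $[u]$, and $r_u$ is the reflection that negates $[u]$ and fixes $u^\perp$. A {\it root} is a vector $u$ with $\ip uu=2$; in this case $r_u(v)=v-u\ip uv$. A root of a set of lines is a root spanning one of them.

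By a {\it system} we mean a finite nonempty set $\Phi$ of lines such that
\begin{enumerate}
\item[(S1)] $|\ip uv|\in\{0,1\}$ whenever the roots $u$ and $v$ span distinct lines of $\Phi$;
\item[(S2)] $\Phi$ is invariant under the reflections in its lines;
\item[(S3)] the graph on $\Phi$ joining distinct non-orthogonal lines is connected.
\end{enumerate}
A {\it copy} of $\Phi$ is its image under an isometry defined on its span.

If $u$ and $v$ are roots with $\ip uv=1$, then $r_u(v)=v-u=-r_v(u)$. The lines $[u]$, $[v]$, $[u-v]$ are said to form a {\it star}, and the reflection in each of them exchanges the other two. Thus a system containing two lines of a star contains the third. It also follows that the reflections in the lines of $\Phi$ form a conjugacy class of $3$-transpositions in the group $W(\Phi)$ they generate. This group is finite by Lemma~\ref{l:groups}.

The root systems $\mathsf A_{m-1}$ $(m\geq2)$, $\mathsf D_m$ $(m\geq4)$, $\mathsf E_6$, $\mathsf E_7$, and $\mathsf E_8$ give systems, which we call {\it real}. Their Weyl groups have the central types shown in Table~\ref{tab:systems}; for type $\mathsf E$ this comes from reducing the root lattice modulo $2$ \cite[Chapter~VI, \S4 and its Exercises~1--3]{Bourbaki}.

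Let $e_1,\ldots,e_m$ be orthonormal, with $m\geq3$. For a vector $v'$ orthogonal to all $e_i$, we abbreviate $\sum e_ia_i+v'$ to $(a_1,\ldots,a_m;v')$ and call the $a_i$ its {\it coordinates}. We omit $v'$ when it is zero. The set
$$\Psi_m=\{[e_i-e_j\zeta]\mid i\neq j,\ \zeta\in\mu\}$$
is a system. Its group $\Gamma_m=W(\Psi_m)$, usually denoted by $G(3,3,m)$, consists of the monomial matrices whose nonzero entries lie in $\mu$ and have product $1$. They act on the coordinates from the left and fix $v'$. For $m\geq4$ this is $3^{\bullet1}:\Sym(m)$. For $m=3$, label $[e_i-e_{i+1}\omega^t]$ by $(i,t)\in\F_3^2$, reading indices modulo $3$. No two of these lines are orthogonal, and the stars are the triples with sum zero. So $\Gamma_3$ has the central type of $3^2:2$.

For $3\leq m\leq6$ we define $X_m=\Psi_m\cup\Gamma_m[x_m]$, where
$$x_3=(1,1,\xi;v'),\qquad x_4=(1,1,1,1;v'),\qquad x_5=(1,1,1,1,\xi),\qquad x_6=(1,1,1,1,1,1),$$
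and $\ip{v'}{v'}=2$. Each $x_m/\sqrt3$ is a root.

\begin{table}[ht]\centering\caption{Systems and the central types of their groups}\label{tab:systems}
\smallskip
\begin{tabular}{|c|c||c|c|}
\hline
$\Phi$ & $W(\Phi)$ & $\Phi$ & $W(\Phi)$\\ \hline
$\mathsf A_{m-1}$, $m\geq2$ & $\Sym(m)$ & $\Psi_3$ & $3^2:2$\\
$\mathsf D_m$, $m\geq4$ & $2^{\bullet1}:\Sym(m)$ & $\Psi_m$, $m\geq4$ & $3^{\bullet1}:\Sym(m)$\\
$\mathsf E_6$ & $\Ort_6^-(2)$ & $X_3$ & $4^{\bullet1}\SU_3(2)'$\\
$\mathsf E_7$ & $\Sp_6(2)$ & $X_4$ & $\SU_4(2)$\\
$\mathsf E_8$ & $\Ort_8^+(2)$ & $X_5$ & $\SU_5(2)$\\
 & & $X_6$ & ${}^+\Omega_6^-(3)$\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{l:exist}
The sets $X_3$, $X_4$, $X_5$, $X_6$ are systems, with $36$, $45$, $165$, $126$ lines, respectively.
\end{lem}
\begin{proof}
The orbits $\Gamma_mx_m$ contain $27$, $27$, $405$, $243$ vectors. The first two have one vector on each of their lines. The last two are closed under right multiplication by $\mu$ and have three. Together with $|\Psi_m|=3\binom m2$, this gives the sizes.

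Since $|1-\omega|^2=|1-\zeta\xi|^2=3$ for $\zeta\in\mu$, condition (S1) holds for $[x_m]$ and any $[u]\in\Psi_m$. Hence $r_{x_m}[u]$ is $[u]$ or $r_u[x_m]$, and so lies in $X_m$. Condition (S3) is clear. By $\Gamma_m$-invariance, it remains to check for $w\in\Gamma_mx_m$ with $[w]\neq[x_m]$ that
$$q=\tfrac13\ip{x_m}{w}\ \text{ has modulus $0$ or $1$,}\qquad\text{and}\qquad [w-x_mq]\in X_m.$$

Let $m=6$. The multiplicities of $1,\omega,\bar\omega$ among the coordinates of $w$ are congruent modulo $3$. Up to permutations and multiplication by $\mu$, the vector $w$ is therefore
$$(1,1,\omega,\omega,\bar\omega,\bar\omega),\qquad(1,1,1,1,\omega,\bar\omega),\qquad\text{or}\qquad(\omega,\omega,\omega,\bar\omega,\bar\omega,\bar\omega).$$
Then $q=0,1,-1$, and $w-x_6q$ equals $w$, $(e_5-e_6\bar\omega)(\omega-1)$, $-\bar w$, respectively. So $X_6$ is a system. Its lines orthogonal to $e_5-e_6$ inherit (S1) and (S2), and they form a copy of $X_4$ with $v'=e_5+e_6$.

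Let $m=5$. If the last coordinate of $w$ lies in $\mu\xi$, then $[w]$ and $[x_5]$ belong to $\Psi_4\cup\Gamma_4[x_5]$. This is a copy of $X_4$ with $v'=e_5\xi$, so the check has already been made. Otherwise we may permute the first four coordinates, multiply by $\mu$, and apply $\operatorname{diag}(\omega,\omega,\omega,\omega,\bar\omega)\in\Gamma_5$, which fixes $[x_5]$. This brings $w$ to one of the forms
$$(1,\omega,\bar\omega,\xi,1),\qquad(1,1,1,\xi,1),\qquad(1,1,\bar\rho,\rho\xi,1)\ \text{ with }\rho\in\{\omega,\bar\omega\}.$$
In the first case $q=0$. In the second, $q=1$ and $w-x_5=(e_4-e_5)(\xi-1)$. In the third, $q=\kappa(1-\xi)$ with $\kappa=\frac13(1-\rho)$, so $|q|=1$. Put $t=1-q=\bar\kappa+\kappa\xi$. Using $1+\rho+\bar\rho=0$ we get
$$\bar\rho-q=\xi t,\qquad\rho\xi-q=\rho t,\qquad1-\xi q=\bar\rho t.$$
Hence $w-x_5q=(1,1,\xi,\rho,\bar\rho)t$, and $X_5$ is a system. Its lines orthogonal to $e_4-e_5$ form a copy of $X_3$ with $v'=e_4+e_5$.
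\end{proof}

The groups are identified by the classical device of reduction modulo a prime.

\begin{lem}\label{l:names}
The groups $W(X_m)$ have the central types given in Table~{\em\ref{tab:systems}}.
\end{lem}
\begin{proof}
By Lemma~\ref{l:groups}, it suffices to find homomorphisms that are bijective on the $3$-transpositions.

The reflections of $X_5$ have entries in the ring $\mathbb Z[\frac13,\omega,\xi]$. Factoring out $\xi$ maps this ring onto $\F_4$ and turns conjugation into the Frobenius map. The vectors $e_i-e_j\zeta$ and those of $\Gamma_5x_5$ reduce to representatives of the $30$ points of weight $2$ and the $135$ points of weight $4$ in $\F_4^5$. These are all the isotropic points of the standard Hermitian form. So the $165$ reflections are mapped bijectively to the transvections of $\SU_5(2)$. The copy of $X_4$ in $X_5$ goes to the isotropic points with last coordinate $0$, which gives $\SU_4(2)$. The copy of $X_3$ goes to the transvections that commute with a fixed one and differ from it, which gives $4^{\bullet1}\SU_3(2)'$.

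For $X_6$ put $\theta=\omega-\bar\omega$ and take the roots $e_i-e_j\zeta$ and $w\theta^{-1}$, where $w\in\Gamma_6x_6$. Their inner products lie in $\mathbb Z[\omega]$, by the previous proof and because $\zeta\equiv1\pmod\theta$ for $\zeta\in\mu$. Their span $\Lambda$ over $\mathbb Z[\omega]$ is thus a $W(X_6)$-invariant lattice of rank $6$, and $\Lambda/\Lambda\theta\simeq\F_3^6$ inherits a symmetric bilinear form. Each line of $X_6$ gives a point of norm $-1$, and two lines are orthogonal exactly when their points are. The lines of $X_6$ orthogonal to a given one span a hyperplane, as we saw for $[e_5-e_6]$, so they determine it. Hence the $126$ points are distinct even modulo the radical of the form. As $\F_3^5$ has only $121$ points, the radical is zero. The space therefore has type $-$, and all its points of norm $-1$ occur. Changing the sign of the form, we obtain ${}^+\Omega_6^-(3)$.
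\end{proof}

\begin{rmk}
In the literature on reflection groups, $X_3$, $X_4$, $X_5$, $X_6$ are called $S_1$, $K_5$, $U$, $K_6$; see~{\em\cite{Cohen,GG,LT}}.
\end{rmk}

\section{Proof of the main theorem}\label{sec:proof}

We begin by passing from algebras to lines.

\begin{prop}\label{p:reduction}
Let $(G,D)$ be finite and connected, and let $\eta=\frac12$. Then $J$ is a Jordan algebra if and only if $G$ has the central type of $W(\Phi)$ for some system $\Phi$. In this case
\begin{equation}\label{e:rank}
n=\frac{|D|}{1+k/4}
\end{equation}
is an integer, and either $\dim J=\binom{n+1}{2}$, or $n\geq3$ and $\dim J\in\{n^2,\binom{2n}{2}\}$.
\end{prop}
\begin{proof}
The product, the form, and its radical are defined over $\mathbb Q$, and in characteristic $0$ the Jordan identity is equivalent to its multilinearization. So neither $\dim J$ nor the property of being Jordan depends on $\F$.

Suppose that $D$ is the set of reflections of a system, and take $\F=\R$. Send $r_u$ to the orthogonal projection $p_u=\frac12(1-r_u)$, viewed in the Jordan algebra of Hermitian operators. For roots $u$ and $v$ we have
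\begin{equation}\label{e:proj}
p_up_vp_u=\tfrac14|\ip uv|^2p_u .
\end{equation}
If $\ip uv=0$, then $p_u\cdot p_v=0$. If $|\ip uv|=1$, then $p_{r_u(v)}=(1-2p_u)p_v(1-2p_u)=p_v-4p_u\cdot p_v+p_u$. Our map is thus an algebra homomorphism on $M$. By \eqref{e:proj}, the form of $M$ is the pullback of the positive definite form $\tr(x\cdot y)$. Hence the kernel is $M^\perp$, and $J$ is Jordan.

Conversely, suppose that $J$ is Jordan, and take $\F=\CC$. By Lemma~\ref{l:matsuo}, Theorem~\ref{t:albert} applies and $\tr(d)=1$ for $d\in D$. Taking traces in Lemma~\ref{l:matsuo}$(i)$ gives \eqref{e:rank}. Since $k\leq|D|-1$, it follows that $(4-n)|D|\leq3n$. So $\dim J\leq3$ if $n=2$, and $\dim J\leq9$ if $n=3$. Only case $(a)$ of Theorem~\ref{t:albert} is left, and it gives the stated dimensions.

We may now regard $J$ as a Jordan subalgebra of the associative algebra $A=M_n(\HH)\otimes_\R\CC\simeq M_{2n}(\CC)$. Its elements are fixed by the $\CC$-linear extension $*$ of conjugate transposition, and $\tr$ is half the trace of $M_{2n}(\CC)$. For $d\in D$, the involution $s_d=1-2d$ lies in the group
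$$\{g\in A\mid g^*g=1\}\simeq\Sp_{2n}(\CC).$$
In terms of the product of $A$, Lemma~\ref{l:matsuo}$(ii)$ reads $dcd=(c,d)d$. Therefore
\begin{equation}\label{e:conj}
s_d\,c\,s_d=c-4\,d\cdot c+4(c,d)d=c^d\qquad\text{for all }c,d\in D.
\end{equation}
Thus $s_ds_cs_d=s_{c^d}$, and the $s_d$ generate a finite group by Lemma~\ref{l:groups}$(ii)$. Every finite subgroup of $\Sp_{2n}(\CC)$ is conjugate to a subgroup of the maximal compact subgroup $\{g\in M_n(\HH)\mid g^*g=1\}$ \cite[Chapter~VI, \S2]{Helgason}. After such a conjugation, each $d\in D$ is a Hermitian idempotent of trace $1$ in $M_n(\HH)$, that is, the orthogonal projection onto a line of $\HH^n$. These lines satisfy (S1) by \eqref{e:proj} and $dcd=(c,d)d$, (S2) by \eqref{e:conj}, and (S3) because the diagram is connected. So they form a system $\Phi$. By \eqref{e:conj} and Lemma~\ref{l:groups}$(i)$, $W(\Phi)$ has the central type of $G$.
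\end{proof}

It remains to show that Table~\ref{tab:systems} is complete.

\begin{lem}\label{l:real}
Let $\Phi$ be a system.
\begin{enumerate}
\item[$(i)$] Suppose that $S\subseteq\Phi$ is a star and $[w]\in\Phi\setminus S$ is orthogonal to no line of $S$. Then $S$ and $[w]$ lie in a copy of $\Psi_3$ contained in $\Phi$.
\item[$(ii)$] If $\Phi$ contains no copy of $\Psi_3$, then it is a copy of a real system.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Choose roots $u,v,w$ with $S=\{[u],[v],[u+v]\}$ and $\ip uv=\ip vw=-1$, and put $q=-\ip wu$. By (S1), $|q|=|1+q|=1$, so $q$ is conjugate to $\omega$ in $\HH$. Multiplying $u,v,w$ by a common unit quaternion, we may assume that $q=\omega$. Then $u,v,w$ have the same Gram matrix as $e_1-e_2$, $e_2-e_3$, $e_3-e_1\bar\omega$. The reflections in these three roots generate $\Gamma_3$, which is transitive on $\Psi_3$. Now apply (S2).

$(ii)$ To a cycle $[u_1],\ldots,[u_l]$ of the graph in (S3), with roots $u_i$, attach the product $\ip{u_1}{u_2}\ip{u_2}{u_3}\cdots\ip{u_l}{u_1}$. Up to conjugacy, it does not depend on the choice of the roots or of the starting point. Suppose that some product is not real, and take a shortest such cycle. It has no chord, since a chord would factor its product into those of two shorter cycles. Normalize so that $\ip{u_1}{u_2}=\ip{u_2}{u_3}=-1$. If $l\geq4$, replacing $u_1,u_2$ by the single root $u_1+u_2$ shortens the cycle and only changes the sign of the product. So $l=3$ and $\ip{u_3}{u_1}$ is not real. Then $\ip{u_3}{u_1+u_2}=\ip{u_3}{u_1}-1$ has modulus different from $0$ and $2$, and $(i)$ yields a copy of $\Psi_3$, a contradiction.

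So all products are real. Choose one root on each line so that the inner products along a spanning tree are real. Then all inner products of the chosen roots are real, hence integers. By (S2), these roots and their negatives form a root system in their real span. It is irreducible and simply-laced, and so has type $\mathsf A$, $\mathsf D$, or $\mathsf E$ \cite[Chapter~VI, \S4]{Bourbaki}.
\end{proof}

When $\Psi_m\subseteq\Phi$, we call a root $v$ of $\Phi$, and also its line, {\it outer} if $[v]\notin\Psi_m$ and its coordinates $v_1,\ldots,v_m$ are not all zero.

\begin{lem}\label{l:outer}
Suppose that a system $\Phi$ contains $\Psi_m$, where $m\geq3$, but no copy of $\Psi_{m+1}$. Let $v$ be an outer root.
\begin{enumerate}
\item[$(i)$] All coordinates of $v$ are nonzero.
\item[$(ii)$] Some line of $\Gamma_m[v]$ is spanned by a root $\frac1{\sqrt3}(1,\ldots,1,y;v')$, where either $y\in\mu$, or $y\in\CC\xi$ and $|y|^2=2$.
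\item[$(iii)$] $m\leq6$, and after a change of $e_1,\ldots,e_m$ that preserves $\Psi_m$, we have $\Psi_m\cup\Gamma_m[v]=X_m$.
\end{enumerate}
\end{lem}
\begin{proof}
For $i\neq j$, the three numbers $|v_i-\zeta v_j|^2$ with $\zeta\in\mu$ lie in $\{0,1\}$ by (S1). Their average is $|v_i|^2+|v_j|^2$, so
\begin{equation}\label{e:pair}
|v_i|^2+|v_j|^2\leq1.
\end{equation}

$(i)$ If some coordinate vanishes, then every nonzero coordinate has modulus $1$, and by \eqref{e:pair} there is only one. So $[v]=[e_0-e_i]$ for a unit vector $e_0$ orthogonal to $e_1,\ldots,e_m$. Then $\Psi_m\cup\Gamma_m[v]$ is a copy of $\Psi_{m+1}$, a contradiction.

$(ii)$ If $v_i\in\mu v_j$, then two of the three numbers equal $3|v_i|^2$, so $|v_i|^2=|v_j|^2=\frac13$. Otherwise all three equal $1$. Then $|v_i|^2+|v_j|^2=1$ and $\operatorname{Re}(\zeta v_j\bar v_i)=0$ for all $\zeta\in\mu$, that is, $v_jv_i^{-1}\in\CC\xi$. A product of two elements of $\CC\xi$ lies in $\CC$, so the second alternative cannot hold for all three pairs from $\{1,2,3\}$. After permuting and rescaling we may therefore assume that $v_1=1/\sqrt3$. Now each $\sqrt3\,v_j$ either lies in $\mu$, or lies in $\CC\xi$ and has squared modulus $2$. By \eqref{e:pair}, the latter happens at most once. Move this coordinate, if there is one, to the last place and apply a diagonal element of $\Gamma_m$.

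$(iii)$ Take $v$ in the form given by $(ii)$. If $y\in\mu$, replace $e_m$ by $e_my$. If $y=z^2\xi$ with $z\in\CC$, multiply $v$ and all $e_i$ on the right by $z$. Neither change affects $\Psi_m$, and now $y\in\{1,\xi\}$. Since $\ip{v'}{v'}=7-m-|y|^2$ is nonnegative, there are seven possible pairs $(m,y)$. Four of them give the systems $X_m$, and we exclude the other three.

Let $(m,y)=(3,1)$. Put $f_0=-v'/\sqrt3$, and let $f_1,f_2,f_3$ be the vectors $(1,1,1)$, $(1,\omega,\bar\omega)$, $(1,\bar\omega,\omega)$ divided by $\sqrt3$. These four vectors are orthonormal, and the diagonal elements of $\Gamma_3$ take $[v]$ to all the lines $[f_0-f_i\zeta]$ with $1\leq i\leq3$ and $\zeta\in\mu$. Completing stars gives a copy of $\Psi_4$, a contradiction.

Let $(m,y)=(5,1)$ or $(4,\xi)$, so that $\ip{v'}{v'}=1$. Put $w=\frac1{\sqrt3}(\omega,1,\ldots,1,y;v'\bar\omega)$. Then $w\omega$ is the image of $v$ under $\operatorname{diag}(\bar\omega,\omega,\omega,\omega,\omega)$ or $\operatorname{diag}(\bar\omega,\omega,\omega,\bar\omega)$, respectively, so $w$ is a root of $\Phi$. As $\ip vw=\frac13(\omega+4+\bar\omega)=1$, so is $v-w$. But $v-w$ has exactly one nonzero coordinate, contrary to $(i)$.
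\end{proof}

\begin{prop}\label{p:list}
Every system $\Phi$ is a copy of a system in Table~{\em\ref{tab:systems}}.
\end{prop}
\begin{proof}
By Lemma~\ref{l:real}, we may assume that $\Psi_m\subseteq\Phi$, with $m\geq3$ as large as possible. If there is no outer root, then $\Phi=\Psi_m$ by (S3). Otherwise Lemma~\ref{l:outer} allows us to assume that $X_m\subseteq\Phi$. We prove that equality holds.

Suppose first that $m\geq4$. Let $v=x_m/\sqrt3$, and let $w$ be any outer root. We claim that $[w]\in\Gamma_m[v]$. By Lemma~\ref{l:outer}$(ii)$, we may assume that
$$v=f+a,\qquad w=f+b,\qquad\text{where }f=\tfrac1{\sqrt3}(e_1+e_2+e_3)$$
and $a,b$ are unit vectors orthogonal to $e_1,e_2,e_3$. For $\zeta\in\mu$, the root $w_\zeta=f+b\zeta=(f\bar\zeta+b)\zeta$ spans a line of $\Gamma_m[w]$, and
$$\sum_{\zeta\in\mu}|\ip{v}{w_\zeta}|^2=\sum_{\zeta\in\mu}|1+\ip ab\zeta|^2=3+3|\ip ab|^2.$$
If $\ip ab\neq0$, one of the summands exceeds $1$, and for it $[w_\zeta]=[v]$ by (S1). If $\ip ab=0$, choose $\zeta$ so that $v$ and $w_\zeta$ have different fourth coordinates; this is possible because these coordinates are nonzero. Since $\ip{v}{w_\zeta}=1$, the difference $v-w_\zeta$ is a root of $\Phi$. Its first coordinate is zero and its fourth is not, so it spans a line of $\Psi_m$ by Lemma~\ref{l:outer}$(i)$. The reflection in this line lies in $\Gamma_m$ and exchanges $v$ and $w_\zeta$. This proves the claim, so $X_m$ contains all outer lines.

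If $\Phi\neq X_m$, then by (S3) some root $u$ of $\Phi\setminus X_m$ is not orthogonal to some root $w$ of $X_m$. All coordinates of $u$ vanish. Hence $w$ is outer, and so is $r_u(w)$, which has the same coordinates. Then $X_m$ contains $[w]$ and $[r_u(w)]$, and with them the third line $[u]$ of their star, a contradiction.

Now suppose that $m=3$. Lemma~\ref{l:outer} applies to every copy of $\Psi_3$ in $\Phi$, and $x_3$ is orthogonal to exactly one line of $\Psi_3$. So a line of $\Phi$ is orthogonal to $0$, $1$, or $9$ lines of a given copy, according as it lies in that copy, is outer for it, or is neither.

Assume that some line of $\Phi$ is orthogonal to $e_1,e_2,e_3$. By (S3), one such line $[u]$ is not orthogonal to some outer root $w$. Among the three disjoint stars $\{[e_i-e_j\zeta]\mid\zeta\in\mu\}$, choose one with no line orthogonal to $w$. By Lemma~\ref{l:real}$(i)$, this star and $[w]$ lie in a copy of $\Psi_3$. The line $[u]$ is orthogonal to at least three lines of this copy but not to all nine, which is impossible.

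Thus all lines of $\Phi\setminus\Psi_3$ are outer. Put $N=|\Phi|$, and let $k$ be the valency of the graph in (S3). Every line of $\Phi$ has exactly $8$ neighbours in $\Psi_3$, so $9k=8N$. By \eqref{e:rank}, the number $9N/(2N+9)$ is an integer. It is less than $\frac92$, and it is at least $4$ because $N\geq|X_3|=36$. So it equals $4$, whence $N=36$ and $\Phi=X_3$.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{t:main}}]
In cases $(i)$ and $(ii)$ all entries of the Gram matrix of $D$ equal $1$, so $J$ is one-dimensional and hence Jordan. The groups $\Sym(2)$ and $\Sym(3)$ provide examples.

Suppose that $J$ is Jordan, $\eta\neq\frac12$, and $|D|>1$. Here we argue as in~\cite{GMS}. If $|cd|=3$, then $c^d\cdot(c-d)=\eta(c-d)$. Since $\eta\notin\{0,\frac12,1\}$, this forces $c-d\in M^\perp$. By connectedness all elements of $D$ have the same image in $J$, so $(c,d)=(c,c)=1$ for all $c,d\in D$. This is case $(ii)$.

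Let $\eta=\frac12$. By Propositions~\ref{p:reduction} and~\ref{p:list} and the constructions of Section~\ref{sec:lines}, $J$ is Jordan if and only if the central type of $G$ appears in Table~\ref{tab:systems}. This is the list in $(iii)$, and Proposition~\ref{p:reduction} shows that $\dim J$ has the required form. Finally, the first part of its proof identifies $J$, over $\R$, with the span of the projections onto the lines of the system. For $\mathsf A_{m-1}$ the $\frac{m(m-1)}2$ projections are linearly independent, and for $\Psi_m$ they span $H_m(\CC)$, of dimension $m^2$. So all the stated dimensions occur.
\end{proof}

\end{document}
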